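\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\To}{\Rightarrow}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of asymptotic optimality for the\\ generalized $c\mu$ rule with uncertain rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

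\begin{abstract}
A single server in heavy traffic attends to $I$ classes of customers with convex holding costs, while an adversary alters the arrival and service rates and pays a divergence penalty. Cohen and Saha showed that the generalized $c\mu$ rule is asymptotically optimal in this game. We give a shorter, self-contained proof under the same hypotheses. The queue is analyzed only under the reference measure, and one change-of-measure inequality transfers the conclusions to the adversary's measures. The adversary's payoff is then bounded by It\^o's formula. The upper bound needs no estimate, truncation or limit of the perturbed rates.

\medskip\noindent{\bf AMS subject classifications.} 60K25, 60F17, 93E20, 91A15.

\medskip\noindent{\bf Keywords:} heavy traffic, generalized $c\mu$ rule, model uncertainty, contiguity.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the scheduling of a critically loaded multiclass queue by a decision maker who does not fully trust her model $\PP$. She judges a policy by the worst value, over alternative models $\Q$, of
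\[
\int_0^\iy\varrho(t)\,\E^\Q\Big[C(\hat X(t))-\sum_k g_k(L_k(t))\Big]dt .
\]
Here $\hat X$ is the vector of scaled queue lengths, $C$ is a convex holding cost and $\varrho$ is a discount function. The index $k$ runs over the arrival and service streams, $L_k$ is the log-likelihood ratio contributed by stream $k$, and $g_k$ is convex.

When the model is known, the generalized $c\mu$ rule is asymptotically optimal by the work of van Mieghem \cite{van}; see also Mandelbaum and Stolyar \cite{MS}. Atar and Saha \cite{AS} obtained the same conclusion at the moderate deviation scale. Uncertainty about the rates was treated by Cohen \cite{Coh} for linear costs and Kullback--Leibler penalties. Atar, Castiel and Shadmi \cite{ACS} studied linear costs under much larger perturbations. Both of these papers rely on a solution of a Bellman equation.

For the criterion above, optimality of the rule is the main theorem of Cohen and Saha \cite{CS}, whose proof is the only one we know of. Their upper bound starts with moment estimates for the adversary's rates. It then truncates the rates, couples the queue to a second queue through $8I$ auxiliary Poisson processes, and compares the costs and penalties of the two systems. Finally it identifies the joint limit of the states, rates and likelihood ratios. State-space collapse under the perturbed measures and a discretization lemma are quoted by analogy with earlier work.

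We replace these steps by two observations. First, an adversary who pays a bounded penalty cannot make a $\PP$-unlikely event likely. So the fluid limit and state-space collapse are needed only under $\PP$, where they are elementary. Second, the workload and the $L_k$ together form a controlled process whose dynamics, apart from reflection, are translation invariant. Mollifying the value function of the Brownian problem therefore gives a smooth supersolution. One Taylor expansion shows that it is almost a supersolution for the queue, \emph{uniformly over all positive rates}. No differential equation has to be solved. The lower bound is also proved under $\PP$, using Donsker's theorem and continuous mapping.

Several ingredients are borrowed. The limiting game and its solution by a minimizing curve come from \cite{CS,AS}. The lower bound uses step controls, as does \cite{CS} following \cite{KD}. The first observation is Le Cam's contiguity, obtained from an entropy bound in the manner of \cite{DE}. The proof of collapse is a version of the usual argument that looks back to the start of an excursion. Mollifying a value function to prove a limit theorem is Krylov's method \cite{Kry}. Its extension to unbounded jump rates, with the log-likelihoods as state variables, is what we add to it.

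Section \ref{sec2} presents the model and Section \ref{sec3} the limiting game. The theorem is stated and proved in Section \ref{sec4}.

\subsection{Notation}
Write $[I]=\{1,\dots,I\}$, $x^+=\max(x,0)$, $\|l\|_t=\sup_{s\le t}|l(s)|$ and $\id(t)=t$. The letter $c$ denotes constants that do not depend on $n$ or $t$. The Skorokhod map $\Gamma[l](t)=l(t)+\sup_{s\le t}(-l(s))^+$ is $2$-Lipschitz for $\|\cdot\|_t$. If $y$ is nonnegative and nondecreasing and $l+y\ge0$, then $l+y\ge\Gamma[l]$. Equality holds if $y$ starts at $0$ and grows only when $l+y=0$.

\section{The queueing model}\label{sec2}

\subsection{The reference measure and the basic processes}

Under $\PP^n$, let $A^n_i,S^n_i$, $i\in[I]$, be independent Poisson processes with rates
\[
\lambda^n_i=\lambda_in+\hat\lambda_i\sqrt n+o(\sqrt n),\qquad \mu^n_i=\mu_in+\hat\mu_i\sqrt n+o(\sqrt n),
\]
where $\lambda_i,\mu_i>0$ and the loads $\rho_i=\lambda_i/\mu_i$ sum to one. A control is an RCLL process $U^n$ with $U^n_i\ge0$ and $\sum_iU^n_i\le1$. It determines the queue lengths
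\[
X^n_i(t)=X^n_i(0)+A^n_i(t)-S^n_i(T^n_i(t)),\qquad T^n_i(t)=\int_0^tU^n_i(s)ds .
\]
It is \emph{admissible} if it gives no effort to empty classes and is adapted to the filtration $\calF^n_t$ of arrivals and departures. Put $\hat X^n=X^n/\sqrt n$. The initial states are deterministic, and $\hat X^n(0)\to\hat x_0$.

We treat all streams $k\in\calK=\{A,S\}\times[I]$ alike. Each has a Poisson process $\Pi^n_k$, its rate $\nu^n_k$, and a clock $\tau^n_k$:
\[
(\Pi^n_k,\nu^n_k,\tau^n_k)=\begin{cases}(A^n_i,\ \lambda^n_i,\ \id),&k=(A,i),\\ (S^n_i(\rho_i\,\cdot),\ \rho_i\mu^n_i,\ T^n_i/\rho_i),&k=(S,i).\end{cases}
\]
The clocks have a common Lipschitz constant. We take $n$ so large that all $\nu^n_k\ge1$. The counting processes $N^n_k=\Pi^n_k\circ\tau^n_k$ have compensators $\nu^n_k\tau^n_k$ and no common jumps. Set
\[
B^n_k=(\Pi^n_k-\nu^n_k\,\id)/\sqrt{\nu^n_k},\qquad M^n_k=B^n_k\circ\tau^n_k .
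\]
With $\hat m^n_i=(\lambda^n_i-\rho_i\mu^n_i)/\sqrt n\to\hat m_i=\hat\lambda_i-\rho_i\hat\mu_i$, we have
\begin{equation}\label{eqX}
\hat X^n_i(t)=\hat X^n_i(0)+\hat m^n_it+\sqrt{\frac{\nu^n_{A,i}}n}M^n_{A,i}(t)-\sqrt{\frac{\nu^n_{S,i}}n}M^n_{S,i}(t)+\frac{\nu^n_{S,i}}{\sqrt n}\big(t-\tau^n_{S,i}(t)\big).
\end{equation}
Let $\theta^n_i=n/\mu^n_i\to\theta_i=1/\mu_i$. The \emph{workload} $W^n=\theta^n\cdot\hat X^n$ satisfies
\begin{equation}\label{eqW}
W^n(t)=w^n_0+\xi^n(t)+\sqrt n\Big(t-\sum_iT^n_i(t)\Big),\qquad \xi^n(t)=m^nt+\sum_k\sigma^n_kM^n_k(t).
\end{equation}
Here $w^n_0\to w_0=\theta\cdot\hat x_0$, $m^n\to m=\theta\cdot\hat m$ and $\sigma^n_k\to\sigma_k$, where $\sigma_{A,i}=-\sigma_{S,i}=\theta_i\sqrt{\lambda_i}$. Hence $W^n\ge\Gamma[w^n_0+\xi^n]$, with equality for non-idling controls.

\subsection{The robust control problem}

The adversary multiplies the rate of stream $k$ by a positive, $\calF^n_t$-predictable, locally integrable process $r_k$. Thus a probability measure $\Q$ is \emph{admissible} if, for some such processes,
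\begin{equation}\label{eqL}
\frac{d\Q}{d\PP^n}\Big|_{\calF^n_t}=e^{\sum_kL^n_k(t)},\qquad L^n_k(t)=\int_0^t\log r_k\,dN^n_k-\nu^n_k\int_0^t(r_k-1)\,d\tau^n_k .
\end{equation}
Under $\Q$ the compensator of $N^n_k$ is $\nu^n_k\int r_k\,d\tau^n_k$. With $C(x)=\sum_iC_i(x_i)$ and $G(\ell)=\sum_kg_k(\ell_k)$, the cost and the value are
\[
J^n(U^n,\Q)=\int_0^\iy\varrho(t)\,\E^\Q\big[C(\hat X^n(t))-G(L^n(t))\big]dt,\qquad V^n=\inf_{U^n}\sup_\Q J^n(U^n,\Q).
\]
A measure with infinite penalty is given the payoff $-\iy$.

\begin{assumption}\label{ass}
For some $p\ge1$ and $c_0,c_1>0$ the following hold.
\begin{enumerate}
\item Each $C_i:\R_+\to\R_+$ is strictly increasing, strictly convex and continuously differentiable, with $C_i(0)=C_i'(0)=0$ and $C_i(x)\le c_0(1+x^p)$.
\item Each $g_k:\R\to\R$ is convex and nondecreasing, with $|g_k(x)|\le c_0(1+|x|^p)$ on $\R$ and $g_k(x)\ge c_1x^p-c_0$ on $\R_+$.
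\item The function $\varrho:\R_+\to\R_+$ is nonincreasing and $\int_0^\iy\varrho(t)t^pdt<\iy$.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{CS}, our $p$ being the larger of the two exponents there. Put $\bar\varrho(t)=\int_t^\iy\varrho$ and $t^*=\sup\{t:\varrho(t)>0\}$. We may assume $t^*\in(0,\iy]$. Only times before $t^*$ matter, so convergence of processes will mean convergence on $[0,T]$ for every $T<t^*$.

\begin{remark}\label{rem}
In \cite{CS} the rates may depend on the whole history, as above, and the proofs use such rates. The admissible measures are nevertheless written as product measures, which, taken literally, lets each rate depend only on its own stream. The theorem holds under both readings. The literal one is treated in Section \ref{sec44}, which is not needed otherwise.
\end{remark}

\begin{lemma}\label{lemL}
Let $\Q$ be admissible. Then $\Q(\inf_{s\le t}L^n_k(s)<-y)\le e^{-y}$ for $y\ge0$. Moreover, $\gamma(L^n_k)$ is a $\Q$-submartingale, possibly with infinite mean, if $\gamma$ is convex and nondecreasing or if $\gamma(x)=1/(1+e^{-x})$.
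\end{lemma}
\begin{proof}
The positive $\PP^n$-local martingales $e^{L^n_l}$ have zero covariations, so $\prod_{l\ne k}e^{L^n_l}$ is a $\PP^n$-supermartingale. Equivalently, $e^{-L^n_k}$ is a $\Q$-supermartingale. The maximal inequality gives the first claim. Jensen's inequality gives the second, because $z\mapsto\gamma(-\log z)$ is convex and nonincreasing.
\end{proof}

\section{The limiting game}\label{sec3}

\subsection{Setup}

The minimizer chooses a filtered probability space carrying a standard Brownian motion $B=(B_k)_{k\in\calK}$ and an adapted RCLL process $\hat Y$. She must keep $\theta\cdot\hat Y$ nonnegative and nondecreasing, and
\[
\hat X_i(t)=\hat x_{0,i}+\hat m_it+\sqrt{\lambda_i}\,\big(B_{A,i}(t)-B_{S,i}(t)\big)+\hat Y_i(t)\ge0 .
\]
The maximizer chooses a probability measure whose density at time $t$ is $e^{\sum_kL_k(t)}$, where
\[
L_k(t)=\int_0^t\psi_k\,dB_k-\frac12\int_0^t\psi_k^2\,ds .
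\]
Here $\psi$ is progressively measurable, $\E\int_0^\iy\varrho\,\psi_k^2\,ds<\iy$, and $\E\exp(\frac12\int_0^t\psi_k^2ds)<\iy$ for $t$ in the support of $\varrho$. Write $\E^\psi$ for expectation under this measure. The value of the game is
\[
V=\inf_{\hat Y}\sup_\psi\int_0^\iy\varrho(t)\,\E^\psi\big[C(\hat X(t))-G(L(t))\big]dt .
\]
Lemma \ref{lemL} holds for $L$, with the same proof.

\subsection{Solution}

We begin with the minimizing curve of \cite{AS}.

\begin{lemma}\label{lemf}
There is a continuous $f:\R_+\to\R^I_+$ with $\theta\cdot f(w)=w$ such that:
\begin{enumerate}
\item[(a)] $\bar C=C\circ f$ is convex and nondecreasing, and $C(x)\ge\bar C(\theta\cdot x)$ on $\R_+^I$;
\item[(b)] if $i$ maximizes $\mu_iC_i'(x_i)$, then $x_i\ge f_i(\theta\cdot x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le y<\min_i\sup\mu_iC_i'$, let $x(y)$ solve $\mu_iC_i'(x_i)=y$ for all $i$. Then $\theta\cdot x(y)$ increases strictly and continuously from $0$ to $\iy$. Let $f(w)=x(y)$, where $\theta\cdot x(y)=w$. Since $\nabla C(f(w))=y\theta$, we have $C(x)\ge\bar C(w)+y(\theta\cdot x-w)$ for all $x$. Taking $w=\theta\cdot x$, and then $x=f(w')$, proves (a). For (b), some class $j$ has $x_j\ge f_j(\theta\cdot x)$. So the largest index at $x$ is at least the common index at $f(\theta\cdot x)$.
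\end{proof}

Let $\calB$ be the set of $\psi$ that are progressive for the filtration of $B$, vanish after a deterministic time, and have $\int_0^\iy|\psi|^2ds$ bounded by a constant. Such a $\psi$ is admissible whatever the minimizer does. Each exponential moment of $L(t)$ is then bounded in terms of that constant, uniformly in $t$. Define
\[
\xi(t)=mt+\sum_k\sigma_kB_k(t),\quad W=\Gamma[w_0+\xi],\quad \Phi(\psi)=\int_0^\iy\varrho(t)\,\E^\psi\big[\bar C(W(t))-G(L(t))\big]dt .
\]

\begin{proposition}\label{propV}
$V=\sup_{\psi\in\calB}\Phi(\psi)$.
\end{proposition}
\begin{proof}
Every control of the minimizer has $\theta\cdot\hat X\ge W$, and so $C(\hat X)\ge\bar C(W)$. This proves ``$\ge$''. For the converse, let her use the filtration of $B$ and $\hat X=f(W)$. The payoff of an admissible $\psi$ is then $\Phi(\psi)$. Take $t_j<t^*$ with $t_j\uparrow t^*$, and switch $\psi$ off at $\varsigma_j=t_j\wedge\inf\{t:\int_0^t|\psi|^2ds\ge j\}$ to get $\psi^j\in\calB$. By Lemma \ref{lemL} this does not increase the penalty. Also, for $t<t^*$,
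\[
\E^{\psi^j}\bar C(W(t))\ge\E^\psi[\bar C(W(t));\varsigma_j\ge t]\uparrow\E^\psi\bar C(W(t)).
\]
Hence $\liminf_j\Phi(\psi^j)\ge\Phi(\psi)$.
\end{proof}

\section{Asymptotic optimality of the rule}\label{sec4}

\subsection{The rule and the main result}

The generalized $c\mu$ rule never idles while customers are present. It selects a class with the largest index $\mu_iC_i'(\hat X^n_i(t))$, breaking ties in a fixed order. The preemptive version selects at every instant. The non-preemptive version selects whenever the server is free, and completes each service it starts.

\begin{theorem}[Cohen and Saha \cite{CS}]\label{thm}
Under Assumption \ref{ass}, $V^n\to V$. If $U^n$ is either version of the generalized $c\mu$ rule, then
\begin{equation}\label{upper}
\limsup_{n\to\iy}\,\sup_\Q J^n(U^n,\Q)\le V .
\end{equation}
\end{theorem}

Section \ref{sec42} shows that $\liminf_nV^n\ge V$, and Section \ref{sec43} proves \eqref{upper}.

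\subsection{Lower bound}\label{sec42}

The following limit theorem serves for both bounds.

\begin{lemma}\label{lemD}
If admissible controls satisfy $\sup_n\int_0^\iy\varrho(t)\E^{\PP^n}C(\hat X^n(t))dt<\iy$, then $(\tau^n,M^n,\xi^n)\To(\id,B,\xi)$ under $\PP^n$.
\end{lemma}
\begin{proof}
Let $T<t^*$. Since $C$ grows at least linearly and $\varrho(T)>0$, the variables $\int_0^T|\hat X^n|dt$ are tight. By Donsker's theorem $B^n\To B$, so $\|M^n\|_T$ is tight as well. Now \eqref{eqX} gives $\int_0^T|\tau^n_k(t)-t|dt\to0$ in probability. The clocks are uniformly Lipschitz, so $\|\tau^n_k-\id\|_T\to0$ in probability. The claim follows by a random time change.
\end{proof}

\begin{proposition}\label{propLB}
For any admissible controls $U^n$, $\liminf_n\sup_\Q J^n(U^n,\Q)\ge V$.
\end{proposition}
\begin{proof}
Pass to a subsequence that attains the limit inferior, which we may assume is not $+\iy$. The choice $\Q=\PP^n$ shows that Lemma \ref{lemD} applies.

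Written under the reference measures, both $J^n$ and $\Phi$ have the form
\begin{equation}\label{form}
\int_0^\iy\varrho(t)\,\E\Big[e^{\sum_kL_k(t)}\big(\chi(t)-G(L(t))\big)\Big]dt,\qquad\chi\ge0 .
\end{equation}
Suppose that along a sequence $(\chi(t),L(t))$ converges in law for each $t<t^*$, and that each exponential moment of $L(t)$ stays bounded, uniformly in $t$. Then \eqref{form} is lower semicontinuous along that sequence, by uniform integrability for the penalty and Fatou's lemma. We use this twice.

First, in Proposition \ref{propV} it suffices to consider step controls. These have a finite grid $0=t_0<\dots<t_q$, vanish after $t_q$, and equal $\phi_j(B(t_0),\dots,B(t_j))$ on $(t_j,t_{j+1}]$, with $\phi_j$ bounded and continuous. Indeed, step controls are dense in $\calB$ for the $L^2(dt\otimes d\PP)$ norm. If $\int|\psi|^2\le K$, we can keep the same integral for the approximants at most $K+1$ by successively projecting the $\phi_j$ onto balls. This preserves continuity and alters the approximants with vanishing probability. Their log-likelihoods then converge in probability, with bounded exponential moments.

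Second, fix a step control $\psi=\psi(t,B)$, and in the $n$th system take
\[
r_k(t)=1+\psi_k(t,M^n)/\sqrt\nu,\qquad\nu=\nu^n_k .
\]
This is admissible for large $n$. Over any part of a grid interval on which $\psi_k=a$, the increment of $L^n_k$ is
\[
\sqrt\nu\log\Big(1+\frac a{\sqrt\nu}\Big)\Delta M^n_k+\nu\Big[\log\Big(1+\frac a{\sqrt\nu}\Big)-\frac a{\sqrt\nu}\Big]\Delta\tau^n_k .
\]
The two coefficients tend to $a$ and $-a^2/2$, uniformly for bounded $a$. So $(\xi^n,L^n(t))\To(\xi,L(t))$ under $\PP^n$ by continuous mapping. For $\alpha\in\R$, the process $e^{\alpha L^n_k}$ is a positive local martingale multiplied by $\exp\{\nu\int(r_k^\alpha-1-\alpha(r_k-1))d\tau^n_k\}$. This factor is bounded uniformly in $t$ and large $n$, which gives the exponential moments. Finally, with $\kappa_n=\min_i\theta_i/\theta^n_i\to1$,
\[
C(\hat X^n)\ge\bar C(\theta\cdot\hat X^n)\ge\bar C\big(\kappa_n\Gamma[w^n_0+\xi^n]\big).
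\]
Taking the right side as $\chi$, we conclude that the limit inferior of the payoffs is at least $\Phi(\psi)$.
\end{proof}

\subsection{Upper bound}\label{sec43}

Let $U^n$ be either version of the rule, so that $W^n=\Gamma[w^n_0+\xi^n]$. Fix admissible measures $\Q^n$ with $J^n(U^n,\Q^n)\ge J^n(U^n,\PP^n)$, and note that the right side is at least $-\bar\varrho(0)G(0)$. It suffices to show that $\limsup_nJ^n(U^n,\Q^n)\le V$. We abbreviate $\E^{\Q^n}$ to $\E^n$.

\subsubsection{Change of measure}

We have $|\hat X^n(t)|\le c(1+t+\sum_k\|B^n_k\|_{ct})$. For $\alpha\in\R$ and $\nu=\nu^n_k$,
\[
\E^{\PP^n}e^{\alpha B^n_k(t)}=\exp\{\nu t(e^{\alpha/\sqrt\nu}-1-\alpha/\sqrt\nu)\}\le e^{c_\alpha t}.
\]
Doob's inequality and independence therefore give
\begin{equation}\label{expm}
\E^{\PP^n}e^{\alpha|\hat X^n(t)|}\le e^{c_\alpha(1+t)},\qquad\alpha>0 .
\end{equation}

\begin{lemma}\label{lemC}
Let $T<t^*$.
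\begin{enumerate}
\item[(a)] $\sup_n\sup_{t\le T}\E^n|L^n(t)|^p<\iy$.
\item[(b)] $\Q^n(E)\le e^y\,\PP^n(E)+c_T/y$ for all $E\in\calF^n_T$ and $y>0$.
\item[(c)] $\eta(R):=\sup_n\int_0^\iy\varrho(t)\,\E^n(C(\hat X^n(t))-R)^+dt\to0$ as $R\to\iy$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta=\big(\alpha|\hat X^n(t)|-\sum_kL^n_k(t)-c_\alpha(1+t)\big)^+$. By \eqref{eqL}, \eqref{expm} and Markov's inequality, $\Q^n(\zeta>y)\le e^{-y}$. Given $\eps>0$, a large enough $\alpha$ yields
\begin{equation}\label{key}
C(\hat X^n(t))\le\eps\sum_k\big(L^n_k(t)^+\big)^p+c_\eps(1+t+\zeta)^p .
\end{equation}
Put $b_n(t)=\sum_k\E^n(L^n_k(t)^+)^p$. By Lemma \ref{lemL}, $b_n$ is nondecreasing and the negative parts of the $L^n_k(t)$ have bounded moments. In particular $\E^nG(L^n(t))\ge c_1b_n(t)-c$. With $\eps=c_1/2$ we obtain
\[
-c\le J^n(U^n,\Q^n)\le c-\frac{c_1}2\int_0^\iy\varrho(t)b_n(t)dt .
\]
Thus $\bar\varrho(T)b_n(T)\le\int_0^\iy\varrho\,b_n\le c$, which proves (a). For (b), split $E$ according to whether $\sum_kL^n_k(T)\le y$. Finally, \eqref{key} gives
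\[
\eta(R)\le c\eps+\int_0^\iy\!\!\int_0^\iy\varrho(t)\big(c_\eps(1+t+y)^p-R\big)^+e^{-y}\,dy\,dt .
\]
Let $R\to\iy$ and then $\eps\to0$ to get (c).
\end{proof}

Part (c), for the sequence $\PP^n$ itself, verifies the hypothesis of Lemma \ref{lemD}. By (b), convergence in probability and $C$-tightness (tightness with continuous limits) pass from $\PP^n$ to $\Q^n$. So under both sequences of measures,
\begin{equation}\label{tight}
\tau^n_k\to\id\ \text{ in probability,}\qquad (M^n,W^n)\ \text{ is $C$-tight.}
\end{equation}

\subsubsection{State-space collapse}

\begin{lemma}\label{lemS}
For $0<t<t^*$, $\hat X^n(t)-f(W^n(t))\to0$ in $\Q^n$-probability.
\end{lemma}
\begin{proof}
By Lemma \ref{lemC}(b) we may work under $\PP^n$. Put $\check W^n=\theta\cdot\hat X^n$, so that $\|\check W^n-W^n\|_t\to0$ in probability, and let $D=f(\check W^n)-\hat X^n$. Since $\theta\cdot D=0$, it is enough to prove $D_i(t)^+\to0$ for each $i$.

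On the event $D_i(t)>0$, let $s$ be the smallest time such that $D_i>0$ on $[s,t]$. By Lemma \ref{lemf}(b), class $i$ is not selected during $[s,t]$. Under either version of the rule it therefore has at most one departure in that interval. With the convention $\hat X^n(0-)=\hat X^n(0)$,
\[
\hat X^n_i(t)\ge\hat X^n_i(s-)+n^{-1/2}\big(A^n_i(t)-A^n_i(s)-1\big).
\]
The left side is tight, whereas $n^{-1/2}(A^n_i(t)-A^n_i(t-\beta))\to\iy$ for each $\beta\in(0,t)$. Hence $\PP^n(D_i(t)>0,\ s\le t-\beta)\to0$. When $s>0$ we have $D_i(s-)\le0$, and the last display gives
\[
D_i(t)\le f_i(\check W^n(t))-f_i(\check W^n(s-))+n^{-1/2}.
\]
The claim follows because $f_i(\check W^n)$ is $C$-tight.
\end{proof}

Fix $R>0$. The function $h(w)=\bar C(w^+)\wedge R$ is bounded, nondecreasing and Lipschitz on $\R$. Set
\[
F(t,w,\ell)=\varrho(t)\big(h(w)-G(\ell)\big),\qquad\Xi^n(t)=(t,W^n(t),L^n(t)).
\]
Lemmas \ref{lemC}(c) and \ref{lemS} and dominated convergence give
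\[
J^n(U^n,\Q^n)\le\int_0^\iy\E^nF(\Xi^n(t))\,dt+\eta(R)+o(1).
\]
Since $R$ is arbitrary, it remains to prove
\begin{equation}\label{goal}
\limsup_{n\to\iy}\int_0^\iy\E^nF(\Xi^n(t))\,dt\le V .
\end{equation}

\subsubsection{A smooth supersolution}\label{sec433}

Write $\partial_k=\partial/\partial\ell_k$. When $\psi_k=a$, stream $k$ contributes to the generator of $(\xi,L)$ the term
\[
\calG^a_kv=\tfrac12\sigma_k^2v_{ww}+a\sigma_k(1+\partial_k)v_w+\tfrac12a^2(\partial_k+\partial_k^2)v .
\]

\begin{lemma}\label{lemv}
For each $\delta\in(0,1)$ there is a smooth function $v(t,w,\ell)$ on $\R_+\times\R\times\R^\calK$ with the following properties, where $c$ does not depend on $\delta$.
\begin{enumerate}
\item[(a)] $v_t+mv_w+\sum_k\sup_{a\in\R}\calG^a_kv+F\le c\,[\delta+\varrho(t)-\varrho(t+\delta)](1+|\ell|^p)$.
\item[(b)] $v(0,w_0,0)\le V+c\sqrt\delta$, and $-\bar\varrho(t)G(\ell)-c\delta(1+|\ell|^p)\le v\le c(1+|\ell|^p)$.
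\item[(c)] The functions $v_w$, $v_{ww}$, $\partial_kv_w$ are bounded, $v_w(t,0,\ell)=0$, and $(\partial_k+\partial_k^2)v\le-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=\sup_{\psi\in\calB}u^\psi$, where
\[
u^\psi(t,w,\ell)=\int_0^\iy\E^\psi F\big(t+s,\Gamma[w+\xi](s),\ell+L(s)\big)ds .
\]
Proposition \ref{propV} gives $u(0,w_0,0)\le V$. The choice $\psi=0$ and Lemma \ref{lemL} give
\begin{equation}\label{ubd}
0\le u(t,w,\ell)+\bar\varrho(t)G(\ell)\le R\bar\varrho(t).
\end{equation}
Clearly $u$ is nonincreasing in each $\ell_k$. Since $\Gamma[w+\xi](s)=\xi(s)+\max(w,-\inf_{[0,s]}\xi)$, it is nondecreasing and uniformly Lipschitz in $w$, and does not depend on $w$ for $w\le0$.

Let $\Xi(s)=(t+s,w+\xi(s),\ell+L(s))$. We claim that for every constant control $a\in\R^\calK$,
\begin{equation}\label{dpp}
u(t,w,\ell)\ge\E^a\Big[\int_0^sF(\Xi(s'))\,ds'+u(\Xi(s))\Big].
\end{equation}
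Each $u^\psi$ is continuous. By Lindel\"of's theorem, $u=\sup_ju^{\psi^j}$ for some sequence with $\psi^1=0$. Use $a$ until time $s$. Then apply, to the later increments of $B$, whichever of $\psi^1,\dots,\psi^j$ is best for the state reached. This control lies in $\calB$. Letting $j\to\iy$ gives \eqref{dpp} with $\Gamma[w+\xi]$ in place of $w+\xi$, by monotone convergence. Since $\Gamma[w+\xi]\ge w+\xi$ and $u,F$ are nondecreasing in $w$, the claim follows.

Define $\tilde u(t,w,\ell)$ as the average of $u(t+s,w-y,\ell+z)$ against a smooth probability density in $(s,y,z)$ supported in $[0,\delta]^{2+2I}$. Define $\tilde F$ in the same way. Both are smooth, with derivatives of polynomial growth. By translation invariance they satisfy \eqref{dpp}. Differentiating that inequality at $s=0$ gives
\begin{equation}\label{super}
\tilde u_t+m\tilde u_w+\sum_k\calG^{a_k}_k\tilde u+\tilde F\le0\qquad\text{for all }a\in\R^\calK .
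\end{equation}
Letting $a_k\to\iy$ shows that $(\partial_k+\partial_k^2)\tilde u\le0$. We take
\[
v=\tilde u-\delta\sum_k\ell_k .
\]
Then (c) follows from the properties of $u$ in $w$.

By convexity, $0\le g_k(x+z)-g_k(x)\le z(g_k(x+1)-g_k(x))\le c\delta(1+|x|^p)$ for $0\le z\le\delta$. So $|\tilde F-F|$ is at most the right side of (a), and (a) follows from \eqref{super} since $\calG^a_kv\le\calG^a_k\tilde u$. The same estimate and \eqref{ubd} give the two-sided bound in (b). Finally, \eqref{dpp} with $a=0$ and the Lipschitz property give $u(s,w_0,0)\le u(0,w_0,0)+c\sqrt s$ for $s\le1$. By monotonicity in $w$ and $\ell$,
\[
v(0,w_0,0)\le\sup_{s\le\delta}u(s,w_0,0)\le V+c\sqrt\delta .\qedhere
\]
\end{proof}

\subsubsection{Bounding the cost}\label{sec434}

We now prove \eqref{goal}. Fix $T<t^*$ and $\delta$, and take $v$ from Lemma \ref{lemv}. Constants $c$ may depend on $T$ and $R$, but not on $\delta$.

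\medskip\noindent\emph{Step 1: the generator.} Write $\nu=\nu^n_k$ and $\sigma=\sigma^n_k$, and let $e_k$ be the $k$th unit vector. By \eqref{eqW} and \eqref{eqL}, when $r_k=r=1+a/\sqrt\nu>0$, stream $k$ contributes to the drift of $v(\Xi^n)$, per unit of its clock,
\[
\calG^{n,a}_kv=\nu r\big[v(t,w+\sigma/\sqrt\nu,\ell+e_k\log r)-v\big]-\sqrt\nu\,(\sigma v_w+a\,\partial_kv).
\]
This equals $\phi(1)-\phi(0)-\phi'(0)$, where
\[
\phi(s)=\nu q_s\,v(z_s),\qquad q_s=1+sa/\sqrt\nu,\qquad z_s=(t,\ w+s\sigma/\sqrt\nu,\ \ell+e_k\log q_s).
\]
Taylor's formula gives
\begin{equation}\label{taylor}
\calG^{n,a}_kv=\int_0^1(1-s)\Big[\sigma^2q_sv_{ww}+2a\sigma(1+\partial_k)v_w+\frac{a^2}{q_s}(\partial_k+\partial_k^2)v\Big](z_s)\,ds .
\end{equation}
Hence $\calG^{n,a}_kv\to\calG^a_kv$ locally uniformly in $(a,t,w,\ell)$, and $\calG^{n,0}_kv$ is uniformly bounded. Since $q_s\le1+s|a|$, Lemma \ref{lemv}(c) also gives
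\[
\calG^{n,a}_kv\le c_\delta(1+|a|)-\delta|a|\int_0^1\frac{(1-s)|a|}{1+s|a|}\,ds .
\]
The last integral diverges as $|a|\to\iy$, so the right side tends to $-\iy$. Therefore the suprema
\[
H^n_k=\sup_{a>-\sqrt\nu}\calG^{n,a}_kv,\qquad H_k=\sup_{a\in\R}\calG^a_kv
\]
may be restricted to one bounded interval, independent of $n$ and $(t,w,\ell)$. It follows that these functions are uniformly bounded, that $H_k$ is continuous, and that $H^n_k\to H_k$ locally uniformly.

\medskip\noindent\emph{Step 2: It\^o's formula.} Idleness does not affect $v(\Xi^n)$, because it accrues only when $W^n=0$, where $v_w=0$. So the drift of $v(\Xi^n)$ under $\Q^n$ is at most $(v_t+m^nv_w)dt+\sum_kH^n_k\,d\tau^n_k$. For fixed $n$, Lemmas \ref{lemL} and \ref{lemC}(a) show that $|L^n|^p$, and hence $v(\Xi^n)$, is uniformly integrable over stopping times bounded by $T$. This justifies compensating the jumps and removing the localization. Lemma \ref{lemv}(a),(b) and Lemma \ref{lemC}(a) now yield
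\begin{equation}\label{ito}
\E^n\Big[v(\Xi^n(T))+\int_0^TF(\Xi^n)dt\Big]\le V+c\sqrt\delta+\sum_k\E^n\int_0^TH_k(\Xi^n)\,d(\tau^n_k-\id)+o(1).
\end{equation}
The term $o(1)$ accounts for replacing $w^n_0,m^n,H^n_k$ by their limits. For $H^n_k$ this uses Step 1 and the tightness of the family $\{\Xi^n(t)\}_{n,\,t\le T}$.

\medskip\noindent\emph{Step 3: the clocks.} We show that the sum in \eqref{ito} tends to $0$. Let $[t]=\beta\lfloor t/\beta\rfloor$ for $\beta\in(0,1)$. If $\Xi^n(t)$ is replaced by $\Xi^n([t])$, each integral is at most $c_\delta\beta^{-1}\|\tau^n_k-\id\|_T$ in absolute value. Its mean then tends to $0$ by \eqref{tight}. So it suffices to check that
\begin{equation}\label{osc}
\lim_{\beta\to0}\limsup_{n\to\iy}\int_0^T\E^n\big|H_k(\Xi^n(t))-H_k(\Xi^n([t]))\big|dt=0 .
\end{equation}
For $l\in\calK$, the process $Z=1/(1+e^{-L^n_l})$ is a submartingale with values in $(0,1)$. Thus $\E^n(Z(t)-Z(s))^2\le\E^nZ(t)^2-\E^nZ(s)^2$ for $s\le t$, and telescoping gives
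\[
\int_0^T\E^n\big(Z(t)-Z([t])\big)^2dt\le\beta .
\]
On compact sets, $H_k$ is uniformly continuous as a function of $t$, $w$ and the variables $1/(1+e^{-\ell_l})$. It is also bounded. Hence the last display, the tightness of $\{\Xi^n(t)\}$ and the $C$-tightness of $W^n$ prove \eqref{osc}.

\medskip\noindent\emph{Step 4: conclusion.} By Lemma \ref{lemL}, $\E^nG(L^n(t))$ is nondecreasing in $t$. Together with Lemma \ref{lemv}(b), this gives
\[
\int_T^\iy\E^nF(\Xi^n)dt\le\bar\varrho(T)\big(R-\E^nG(L^n(T))\big)\le R\bar\varrho(T)+\E^nv(\Xi^n(T))+c\delta .
\]
By \eqref{ito}, the left side of \eqref{goal} is at most $V+c\sqrt\delta+R\bar\varrho(T)$. Let $\delta\to0$ and then $T\uparrow t^*$. This proves \eqref{goal}, and with it Theorem \ref{thm}.\qed

\subsection{Product measures}\label{sec44}

We finish with the literal reading in Remark \ref{rem}. Now $\Q=\bigotimes_k\Q_k$, where $\Q_k$ is a law for $\Pi^n_k$, and $e^{L^n_k(t)}$ is the density process of $\Q_k$ evaluated at $\tau^n_k(t)$. In the game, and in $\calB$, each $\psi_k$ is adapted to $B_k$ alone.

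In the proof of Proposition \ref{propV}, switch off each $\psi_k$ separately, using $\int\psi_k^2$ in place of $\int|\psi|^2$. In the proof of Proposition \ref{propLB}, approximate each $\psi_k$ separately and take $r_k(t)=1+\psi_k(\tau^n_k(t),B^n_k)/\sqrt{\nu^n_k}$, which defines a product measure. Both proofs are otherwise unchanged. So is the reduction of \eqref{upper} to \eqref{goal}. For \eqref{goal} itself, the classical lower semicontinuity argument for divergences replaces Sections \ref{sec433} and \ref{sec434}.

By \eqref{tight}, under $\Q^n$ the processes $B^n$ are $C$-tight and $B^n-M^n\to0$. Take a subsequence that attains the limit superior in \eqref{goal} and along which the law of $B^n$ converges. The limit is a product $\Q=\bigotimes_k\Q_k$, and $\E^nh(W^n(t))\to\E^\Q h(W(t))$ for $t<t^*$. By Lemma \ref{lemC}(b), $\Q_k$ has a density process $Z_k$ with respect to Wiener measure on $[0,t^*)$.

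Fix $s<t<t^*$. Multiplying $\Q^n$ by $e^{-L^n_k(t)}$ resets its $k$th factor to the reference law on $\calF^n_t$. So for every bounded continuous function $\varphi\ge0$ of the path on $[0,s]$,
\[
\E^n\big[e^{-L^n_k(t)}\varphi(B^n_k);\ \tau^n_k(t)\ge s\big]\le\E^{\PP^n}\varphi(B^n_k).
\]
The pairs $(B^n_k,L^n_k(t))$ are tight, and $\Q^n(\tau^n_k(t)\ge s)\to1$. By Fatou's lemma, any limit point $(B_k,\Lambda)$ satisfies $\E[e^{-\Lambda}\mid B_k|_{[0,s]}]\le1/Z_k(s)$. Jensen's inequality then gives $\E g_k(\Lambda)\ge\E^\Q g_k(\log Z_k(s))$. The negative parts of $g_k(L^n_k(t))$ are uniformly integrable by Lemma \ref{lemL}, so
\[
\liminf_n\E^ng_k(L^n_k(t))\ge\E^\Q g_k(\log Z_k(s)).
\]
The right side is monotone in $s$, so we may take $s=t$ for almost every $t$. By Fatou's lemma, the left side of \eqref{goal} is at most
\[
\int_0^{t^*}\varrho(t)\,\E^\Q\Big[h(W(t))-\sum_kg_k(\log Z_k(t))\Big]dt .
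\]
By martingale representation, $Z_k$ is the stochastic exponential of some $\int\psi_k\,dB_k$ until it hits zero, which under $\Q$ it does not. Switching off each $\psi_k$ as in the proof of Proposition \ref{propV} shows that the last display is at most $\sup_\calB\Phi=V$.\qed

\end{document}
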